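# Optimal Memory and Observation Time for the Detection of Generalized Synchronization using Echo State Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Echo state networks can recognize generalized synchronization in simulated data, but how large a network and how long a record the task requires has remained open. Here we answer this question, up to logarithmic factors, for every exponentially mixing drive. With a reservoir of size of order N, the shortest observation window is the reciprocal of the Euclidean norm of the N² largest cell probabilities of the driving attractor. An explicit network attains this window with no labelled data and no false alarms, and no online detector with the same memory does essentially better. For multifractal drives this gives an exact scaling exponent in terms of the Rényi dimensions. For coupled Rössler oscillators, under stated hypotheses on the attractors, the area under the ROC curve of the network tends to one.

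## 1. Introduction

A response is in generalized synchronization (GS) with a chaotic drive when its state becomes a function of the state of the drive [1]. This function is usually unknown and may be complicated, so deciding from data whether it exists is difficult.

The auxiliary system method needs a replica of the response [2]. Methods that use only the recorded signals look at neighbouring points [1,3,4] or fit a functional relation [5]. Ibáñez-Soria, Garcia-Ojalvo, Soria-Frisch and Ruffini [6] obtained an online detector by training an echo state network (ESN) on labelled Rössler signals. With 500 units and a window of 10,000 samples they reached an area under the ROC curve (AUC) of 0.85. Amigó et al. [7] later used recurrent networks to detect GS under dynamical noise. To our knowledge, the best window achievable with a given memory has not been determined.

Two lines of theory come close. For rapidly mixing systems, two orbits of length W approach each other to a distance of about $W^{-2/D_2}$, where $D_2$ is the correlation dimension [8]. Memory plays no role in that result. For testing uniformity on K symbols from independent samples, Diakonikolas et al. [9] showed that the product of memory and sample size must be at least of order K (see also [10]). A chaotic drive, however, is neither uniform nor independent.

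Here we solve the problem for such drives. Cover the attractor by cells of side r, with probabilities $p_{(1)}\ge p_{(2)}\ge\dots$, and set

$$\rho_N=\Big(\sum_{i\le N^2}p_{(i)}^2\Big)^{1/2}.\tag{1}$$

We show that an ESN with 27N+1 units detects the absence of GS in a window of about $1/\rho_N$, and that every detector with this memory needs such a window. For a memory of $r^{-\nu}$ bits, the optimal window is $r^{-w(\nu)+o(1)}$, with

$$w(\nu)=\sup_{q\ge2}\frac{(q-1)D_q-(q-2)\nu}{q},\tag{2}$$

where $D_q$ are the Rényi dimensions. The scalings of [8] and [9] correspond to the cases of large ν and constant $D_q$.

Section 2 describes the signals, including the Rössler benchmark. Section 3 constructs the network. Section 4 proves its guarantees, the matching lower bound and formula (2). Section 5 compares these results with earlier methods.

## 2. Drive–response time series

We observe bounded signals $u_t\in\mathbb R^m$, such as a delay vector of the drive, and $v_t\in\mathbb R$, a coordinate of the response. Distances are taken in the maximum norm. A record is *synchronized* at resolution (r, ε) if

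$$\|u_s-u_t\|<r\quad\Longrightarrow\quad|v_s-v_t|\le\varepsilon.\tag{3}$$

If $v_t=\varphi(u_t)$ with φ continuous on a compact set, then (3) holds for each ε once r is small. It then also holds under sufficiently small bounded measurement errors.

The detector receives the digitized samples $Z_t=(X_t,Y_t)$, where $X_t=\lfloor u_t/r\rfloor$ and $Y_t=\lfloor v_t/\varepsilon\rfloor$. The *cell* $X_t$ ranges over a box of $K=O(r^{-m})$ lattice points, and $Y_t$ over J consecutive integers. Two samples *conflict* if they have the same cell and their Y values differ by at least 2. This is a digitized version of the mutual false neighbours of [1]. A synchronized record contains no conflict.

For probabilistic statements we take the signals to be stationary, with $u_t$ almost surely off the cell boundaries, and write $p_i=\Pr(X_0=i)$. In (1), missing terms count as zero. For integers k ≥ 1,

$$1/K\le\max_ip_i=\rho_1\le\rho_N\le\rho_{kN}\le k\rho_N.\tag{4}$$

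Window estimates require a margin separating the two regimes. We say that the response has *spread* γ if, in each occupied cell, two independent draws from the conditional law of $Z_0$ conflict with probability at least γ.

Dependence is measured by the usual coefficient $\beta_X(\tau)$. This is the total variation distance between the joint law of $(X_t)_{t\le0}$ and $(X_t)_{t\ge\tau}$ and the product of their laws. We define $\beta_Z$ in the same way. By induction, the law of n blocks separated by lags of at least τ is within $(n-1)\beta(\tau)$ of that of independent blocks. We call the drive *exponentially mixing* if

$$\beta_X(\tau)\le Cr^{-1}\theta^\tau\tag{5}$$

with C and θ < 1 independent of r.

Condition (5) holds, for a suitable grid offset, for Hölder observations of a mixing Axiom A basic set with a Gibbs measure. Such a system is a Hölder factor of a shift with exponentially decaying β coefficients [11]. Hence $u_t$ is within $C\theta^n$ of a function of the symbols at times t−n,…,t+n. For a uniformly random offset, the two points lie in different cells with probability at most $mC\theta^n/r$. Take $n=\lfloor\tau/3\rfloor+\operatorname{dist}(t,[0,\tau])$ and sum over t ≤ 0 and t ≥ τ. The mean of $\beta_X(\tau)$ over offsets is then $O(r^{-1}\theta^{\tau/3})$. Markov's inequality for $\sum_\tau\theta^{-\tau/6}\beta_X(\tau)$ gives (5) with new constants.

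**The Rössler benchmark.** In [1,6] the drive is

$$\dot x_1=-x_2-x_3,\qquad\dot x_2=x_1+ax_2,\qquad\dot x_3=a+x_3(x_1-5.7),\qquad a=0.2.$$

The response y is a copy with the extra term $-g(y_1-x_1)$ in its first equation. The network of [6] sees only $x_2$ and $z_2=y_2+0.4y_3+0.03y_3^2$, sampled with step h = 0.4. In the synchronized regime y = x. Embedding theorems for generic observations do not cover this particular observation and step, so we verify (3) directly. Numerical plots of the attractor show $x_3$ peaking near 23, and we take $x_3\le24$ as a hypothesis.

**Proposition 1.** *On a compact invariant set with $0<x_3\le24$, the samples $x_2(-kh)$, k ≥ 0, determine x(0). Consequently, for every ε there are m and r such that the regime y = x satisfies (3), with $u_t$ the last m samples of $x_2$ and $v_t=z_2$.*

*Proof.* Let x and $\tilde x$ be two orbits with the same samples. Put $e=x_2-\tilde x_2$, $\ell=\ln(x_3/\tilde x_3)$ and $E=\sup_{t\le0}|e(t)|$. Then $x_3-\tilde x_3=\xi\ell$ with 0 < ξ ≤ 24, and

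$$e''-ae'+e=-\xi\ell,\qquad\ell'+\kappa\ell=e'-ae,\qquad\kappa=\frac{a\xi}{x_3\tilde x_3}>0.$$

The function $\eta(s)=\exp(-as/2)e(s)$ satisfies $\eta''+\omega^2\eta=-\exp(-as/2)\xi\ell$, with $\omega^2=0.99$.

We first show that

$$\ell(t)\le e(t)+1.16E\qquad\text{whenever }t<0\text{ and }e(t)>0.\tag{6}$$

We may assume ℓ(t) > 0. Let $t_1<t_2$ be the last two sampling times before t, and suppose that ℓ > 0 on $[t_1,t]$. Integrating $\eta''+\omega^2\eta<0$ against $\sin\omega(s-t_1)$ on $[t_1,t_2]$ gives $\eta'(t_2)<0$. Integrating it against $\sin\omega(t-s)$ on $[t_2,t]$ gives $\omega\eta(t)<\eta'(t_2)\sin\omega(t-t_2)<0$, a contradiction.

Thus $\ell(t_0)=0$ for some $t_0\in[t-2h,t]$, and

$$\ell(t)=\int_{t_0}^t\exp\Big(-\int_s^t\kappa\Big)(e'-ae)(s)\,ds.$$

The weight increases to 1. By the second mean value theorem, $\ell(t)=\int_{s_0}^t(e'-ae)$ for some $s_0\in[t_0,t]$. This is at most $e(t)+(1+2ah)E$, which proves (6).

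Now take a maximal interval of negative times on which e > 0, and translate it to (−L, L), so that L ≤ 0.2. Define η in the translated time. By (6),

$$-\eta''-25\eta\le c:=24\cdot1.16\exp(0.02)E,\qquad\eta(\pm L)=0.$$

Since 5L ≤ 1 < π/2, the Dirichlet Green's function of this operator is positive. Hence $\eta(s)\le(c/25)(\cos5s/\cos5L-1)$, and

$$e\le0.96\cdot1.16\exp(0.04)(\sec1-1)E\le0.99E.$$

Exchanging the orbits gives the same bound for −e. So E = 0, and the equations give $x=\tilde x$.

Finally, the pairs of states whose $z_2$ values differ by at least ε form a compact set. The distance between their delay vectors is continuous, increases with m, and is eventually positive at each pair. For some m it therefore has a positive minimum r. ∎

## 3. An ESN for generalized synchronization detection

We use the standard ESN equation [12] with a linear readout $o_t$:

$$s_t=\sigma(\mathbf As_{t-1}+\mathbf A_{\rm in}Z_t+\mathbf b),\qquad\sigma(x)=\min(\max(x,0),B).$$

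The activation is a rescaled hard tanh. The parameters are an integer N, a lifetime T, and a set 𝓗 of at most N² *watched* cells. The network remembers its last 2N visits to 𝓗 and compares each new sample with them.

The only training is the choice of 𝓗. We will take the N² most probable cells. For an ergodic drive, a long enough histogram of the drive alone identifies such a set almost surely.

**Proposition 2.** *Let $B=5JK+N^2+T$. There is an ESN with 27N+1 units and integer weights that has the echo state property. Started from zero, it has integer states. Its output $o_{t+3}$ counts the times $s\in[t-T,t)$ that are among the last 2N visits to 𝓗 before t and for which $Z_s$ conflicts with $Z_t$.*

*Proof.* Number the cells affinely by $c\in\{1,\dots,K\}$, shift Y into {0,…,J−1}, and put z = 2Jc + Y. Two samples conflict exactly when $2\le|z-z'|\le J$. For integers x < B, indicators are given by

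$$[x\ge0]=\sigma(x+1)-\sigma(x),\qquad[x=0]=\sigma(x+1)-2\sigma(x)+\sigma(x-1).$$

The reservoir has three parts.

*Gate (5N+1 units).* We use the known device by which two layers of width O(N) memorize N² points [13]. Pad 𝓗 to N² numbers with indices above K, and write them in increasing order, row by row, in an N×N array $(c_{ij})$. A first layer of 2N units holds c, z and the indicators $[c\ge c_{i1}]$ for 2 ≤ i ≤ N. The affine expressions

$$c_j^*=c_{1j}+\sum_{i=2}^N(c_{ij}-c_{i-1,j})[c\ge c_{i1}]$$

list the only row that can contain c. A second layer of 3N+1 units holds z and the indicators $[c=c_j^*]$. Their sum is $G=[c\in\mathcal H]$.

*Register (8N units).* Each slot k = 1,…,2N holds a remaining lifetime $\lambda_k$ and a number $\mu_k$ equal to the stored code plus $\lambda_k$. Each such number $y_k$ is the sum of two units, which are updated to

$$\sigma(y_k-1-2BG)\qquad\text{and}\qquad\sigma\big(y_{k-1}-1-2B(1-G)\big).$$

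The sources are $\lambda_0=T+1$ and $\mu_0=z+T+1$, with z read from the second layer. The register thus shifts when G = 1 and stays in place when G = 0. All its entries decrease by one per step until they vanish. While $\lambda_k\ge1$, the stored code is $\mu_k-\lambda_k$.

*Comparators (14N units).* Put $\Delta_k=z-\mu_k+\lambda_k$. Three units per slot provide

$$\Gamma_k=\sigma(\Delta_k)+\sigma(-\Delta_k)+(J+1)\sigma(1-\lambda_k).$$

Four more provide $[\Gamma_k\ge2]-[\Gamma_k\ge J+1]$, which indicates a conflict with an unexpired slot. The readout sums these indicators.

Sample t reaches the second layer at time t+1, when the register has processed the samples before t. The comparators take two further steps, which gives the stated output. The initial code z = 0 is never stored and conflicts with nothing.

From an arbitrary initial state, the gate depends only on the input after two steps. Whatever the register then contains decays to zero within 2B further steps. So the whole state depends only on the input from time 2B+4 onward. This is the echo state property. ∎

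## 4. Generalized Synchronization Detection

As in [6], the score is the moving average of the output over a window of W samples. We raise an *alarm* when it is positive. The three-step latency is left out of the notation.

### Performance of the network

**Theorem 1.** *(a) If the samples from t−T to t satisfy (3), the output for sample t is zero.*

*(b) Suppose the sampled joint system is ergodic and $v_0$ is not almost surely a function of the drive state. For every sufficiently small ε and any m and r, all sufficiently large N and T give a score that converges almost surely to a positive limit as W → ∞. The AUC against any regime satisfying (3) therefore tends to 1.*

*Proof.* Part (a) follows from Proposition 2.

For (b), draw two responses independently given the drive state. For small ε they differ by at least 2ε with positive probability. Hence two conflicting values z and z′ of $Z_0$ both have positive probability. By ergodicity, $\Pr(Z_0=z,Z_k=z')>0$ for some k ≥ 1.

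If N² ≥ K and 2N, T ≥ k, all cells are watched and every occurrence of this event gives a positive output. The output is then a fixed function of finitely many consecutive samples, so the ergodic theorem applies. ∎

For the Rössler benchmark, assume the bound of Proposition 1 and that the unsynchronized regime satisfies the hypothesis of (b). Choose ε from (b), then m and r from Proposition 1, then N and T. This one finite network is silent on the synchronized attractor, and its AUC tends to 1.

Mixing turns this into a bound on the window, valid for every N.

**Theorem 2.** *Let 𝓗 be the N² most probable cells, let $T=\lceil1/\rho_N\rceil$, and feed the network every τ-th sample. Suppose the response has spread γ. For each integer k ≥ 1 and each window of $W\ge3k\tau/\rho_N$ original samples,*

$$\Pr(\text{no alarm})\le\exp(-\gamma k/28)+W\beta_Z(\tau).$$

*Proof.* Write $\rho=\rho_N$ and n = T+1. Then $n\le3/\rho$, $(n-2)\rho\le1$ and $n(n-1)\rho^2\ge1$. The network receives at least k blocks of n samples. At a cost of $W\beta_Z(\tau)$ we may treat these samples as independent.

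In one block, let Λ count the conflicting pairs whose cell is in 𝓗. Then

$$\mathbb E\Lambda\ge\binom n2\gamma\rho^2\ge\gamma/2.$$

Disjoint pairs are independent. Each pair shares one sample with 2(n−2) others, and the third sample falls in the required cell with probability at most ρ. Therefore

$$\mathbb E\Lambda^2\le(\mathbb E\Lambda)^2+3\,\mathbb E\Lambda.$$

Let Λ′ count those pairs that also have fewer than 2N visits to 𝓗 strictly between them. By Proposition 2, each of them causes an alarm. By Cauchy–Schwarz, $\Pr(X_0\in\mathcal H)\le N\rho$, so the expected number of intervening visits is at most N. These visits are independent of the endpoints, and Markov's inequality gives $\mathbb E\Lambda'\ge\mathbb E\Lambda/2$. Hence

$$\Pr(\Lambda'>0)\ge\frac{(\mathbb E\Lambda')^2}{\mathbb E\Lambda^2}\ge\frac{\mathbb E\Lambda}{4(\mathbb E\Lambda+3)}\ge\frac\gamma{28}.$$

The k blocks are independent, and the bound follows. ∎

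### A limit for all detectors

An *S-bit detector* has a state $M_t$ with at most $2^S$ values, starting from a fixed $M_0$. It computes $M_t$ by an arbitrary rule from $M_{t-1}$, $Y_t$, the entire drive history $X_1,\dots,X_t$, and independent random coins. Its decision or score may depend on $M_W$, the drive history and the coins. It may know the law of the drive, but it is not told the synchronization map.

This covers every finite-precision recurrent network, whatever its weights, together with any smoothing stage. Our network, with one extra bit to record an alarm, has S = O(N log B).

**Theorem 3.** *Fix a stationary drive and an integer τ ≥ 1. There are synchronized responses with laws $P_f$ and (ε/r)-Lipschitz synchronization maps, and a response of spread 1/2 with law Q, such that the following hold. The responses use at most $2^{m+2}+1$ levels, and C depends only on m.*

*(a) Under Q, for every n ≥ 2,*

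$$\beta_Z(2n\tau)\le n\beta_X(\tau)+C\tau(C\tau\rho_1)^{n-1}.$$

*(b) For every S-bit detector with window W there is an f such that*

$$P_f(\text{alarm})+Q(\text{no alarm})\ge1-C\sqrt{W\rho_{\tau S}+\tau W\beta_X(\tau)}.\tag{7}$$

*Likewise, for some f its AUC exceeds 1/2 by at most the last term of (7).*

We track information one sample at a time, as in [9]. Dependence raises two further difficulties. The drive may return to a cell quickly, and the detector may combine its memory with samples that are correlated with the next one. The choice of Q removes the first difficulty. For the second we use the following form of a result of Meir and Wigderson, with the random ordering argument of Smal and Talebanfard [14]. Entropies H are in bits.

**Lemma.** *Let $(f_j)$ be finitely many independent fair signs, and let M take at most $2^S$ values. There are $\delta_j\in[0,1]$ with $\sum_j\delta_j\le S$ such that, whenever $j\notin A$,*

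$$1-H(f_j\mid M,f_A)\le(|A|+1)\delta_j.$$

*Proof.* Order the indices uniformly at random. Let $\delta_j$ be the average over orderings of $1-H(f_j\mid M,\text{earlier signs})$. For each ordering these nonnegative terms sum to $I(f;M)\le S$. With probability 1/(|A|+1), all of A precedes j, and the term for j is then at least $1-H(f_j\mid M,f_A)$. ∎

*Proof of Theorem 3.*

*Step 1: the synchronized responses.* Put $d=2^m$ and R = 4dm. Assign a sign $f_j$ to each vertex j of the coarse lattice $R\mathbb Z^m$. Interpolate the values $2df_j$ multilinearly. Each partial derivative is at most 4d/R in absolute value, so the interpolant is 1-Lipschitz. Its integer part $g_f$ is therefore 1-Lipschitz on $\mathbb Z^m$. The value $g_f(i)$ depends only on the signs at the d vertices

$$V(i)=R\lfloor i/R\rfloor+\{0,R\}^m.$$

Define the (ε/r)-Lipschitz map

$$\varphi_f(u)=\varepsilon\max_i\big(g_f(i)-\operatorname{dist}(u,\text{cell }i)/r\big).$$

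Let u be interior to cell k. The term i = k equals $g_f(k)$. Every other term is below $g_f(k)+1$, because $\operatorname{dist}(u,\text{cell }i)>r(\|i-k\|-1)$. So the response $v_t=\varphi_f(u_t)$ satisfies (3) and has $Y_t=g_f(X_t)$. Its law is $P_f$.

Say that vertex j is *visited* at time t if $j\in V(X_t)$, and let $q_j$ be the probability of this event. We keep only the finitely many vertices with $q_j>0$. Then

$$q_j=\sum_{o\in\{-R,\dots,R-1\}^m}p_{j+o},\qquad\sum_jq_j=d.\tag{8}$$

*Step 2: the unsynchronized response.* Divide the visits to each vertex into *bursts*, starting a new burst after each gap of length at least τ. Give every burst its own independent fair sign. Compute $Y_t$ by the formula for $g_f(X_t)$, using the signs of the current bursts. This defines the stationary law Q.

Given $X_0$, the d current signs are independent and fair. One has interpolation weight at least 1/d, so flipping it changes $Y_0$ by at least 4. At most one of the two resulting values lies within 1 of any given level. Hence the spread is at least 1/2.

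Given X, the law of the signs shown at times t ≤ 0 depends only on the drive at those times, and likewise for t ≥ 2nτ. The two families are conditionally independent unless a burst crosses the gap. A crossing burst visits its vertex in each of the n blocks $\{2k\tau+1,\dots,2k\tau+\tau\}$, 0 ≤ k < n. Thus

$$\beta_Z(2n\tau)\le\beta_X(\tau)+(n-1)\beta_X(\tau)+\sum_j(\tau q_j)^n.$$

With (8), this proves (a).

*Step 3: frequently visited vertices.* Let P be the average of $P_f$ over independent fair signs. We strengthen the detector by showing it all d current signs at each time.

Call the $(\tau S)^2$ vertices with the largest $q_j$ *heavy* (all vertices, if there are fewer), and the others *light*. Let ϱ be the Euclidean norm of the heavy $q_j$. By (8) and the triangle inequality,

$$\varrho\le(2R)^m\rho_{\tau S},\qquad q_j\le\frac{\varrho}{\tau S}\quad\text{for light }j.\tag{9}$$

Let P′ treat heavy vertices as Q does and light vertices as P does. Couple P and P′ on the window by giving the first burst of each heavy vertex the sign $f_j$. The records can then differ only if a heavy vertex is visited at two times at least τ apart.

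Fix t. The probability that $V(X_t)$ contains a heavy vertex visited during [1, t−τ] is at most $\beta_X(\tau)+\sum_{\rm heavy}q_j\cdot Wq_j$. Summing over t,

$$\|P-P'\|_{\rm TV}\le W\beta_X(\tau)+W^2\varrho^2.\tag{10}$$

*Step 4: rarely visited vertices.* Under both P′ and Q, the heavy signs can be generated causally from the drive history and independent coins. Add these coins to those of the detector, and condition on X and all coins.

Let $G_t$ consist of $M_t$ and the light signs shown at the last τ−1 times up to t, within the window. Let $\mathcal K_t$ be the Kullback–Leibler divergence of its law under P′ from its law under Q. Then $\mathcal K_0=0$.

Let $A_t$ be the set of light vertices visited at positive times in [t−τ+1, t−1]. Let $U_t$ be the set of light vertices in $V(X_t)\setminus A_t$. Under both laws, $G_t$ is the same function of $G_{t-1}$ and the signs on $U_t$. Under Q these signs start new bursts, so they are fair and independent of $G_{t-1}$. Data processing and the chain rule give

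$$\mathcal K_t-\mathcal K_{t-1}\le|U_t|-H(f_{U_t}\mid G_{t-1})\le|U_t|-H(f_{U_t}\mid M_{t-\tau},f_{A_t}).$$

Here entropies are taken under P′, and $M_s=M_0$ for s ≤ 0. The second inequality holds because $G_{t-1}$ is a function of $(M_{t-\tau},f_{A_t})$.

Apply the Lemma to the light signs and $M_{t-\tau}$, obtaining numbers $\delta_j^t$. Reveal the signs on $U_t$ one by one. Since $|A_t|+|U_t|\le d\tau$,

$$\mathcal K_t-\mathcal K_{t-1}\le d\tau\sum_{j\in V(X_t),\ j\text{ light}}\delta_j^t.$$

The numbers $\delta_j^t$ depend only on the coins and on $X_1,\dots,X_{t-\tau}$, and the sum lies in [0, d]. Replacing $X_t$ by an independent copy therefore changes the mean of the sum by at most $d\beta_X(\tau)$. After this replacement, the mean is at most ϱ/τ by (9). Thus

$$\mathbb E\mathcal K_W\le dW\varrho+d^2\tau W\beta_X(\tau).\tag{11}$$

*Step 5: conclusion.* By (10), (11) and Pinsker's inequality, the laws of $(M_W,X_1,\dots,X_W,\text{coins})$ under P and Q are at total variation distance at most

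$$W\beta_X(\tau)+W^2\varrho^2+\sqrt{dW\varrho+d^2\tau W\beta_X(\tau)}.$$

If $W\rho_{\tau S}+\tau W\beta_X(\tau)\le1$, then (9) bounds this by the last term of (7). Otherwise (7) is trivial. The sum of the errors under P and Q is at least one minus the distance, and the AUC is at most 1/2 plus the distance. Both quantities are averages over f, which proves (b). ∎

### The optimal window

Fix ε and $J\ge2^{m+2}+1$. Let $W^*(r,\nu)$ be the shortest window for which some $\lceil r^{-\nu}\rceil$-bit detector errs with probability at most 1/3 on each of the following:

- every synchronized response;
- every response with spread 1/2 and $\beta_Z(\lceil\ln^2r\rceil)\le r^{2m}$.

For small r, the mixing condition in the second class is weaker than (5) for Z. The Rényi dimensions are defined by $\sum_ip_i^q=r^{(q-1)D_q+o(1)}$, and $D_\infty=\lim_{q\to\infty}D_q$. Limits r → 0 may be taken along any fixed sequence of grids.

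**Theorem 4.** *Let the drive be exponentially mixing with $D_2>0$, and let ν > 0. Then*

$$W^*(r,\nu)=\frac{(\ln(1/r))^{O(1)}}{\rho_{\lceil r^{-\nu}\rceil}},\tag{12}$$

*in the sense of both upper and lower bounds. The ESN attains this window with no false alarms. If $D_q$ exists and is differentiable for q > 1, then $W^*(r,\nu)=r^{-w(\nu)+o(1)}$, with w given by (2).*

*Proof.* For the upper bound take $N=\lfloor r^{-\nu}/\ln^2r\rfloor$. Since B is polynomial in 1/r, the network fits in the memory for small r. Apply Theorem 2 with $\tau=\lceil\ln^2r\rceil$ and a large constant k. The window is $O(\tau/\rho_N)\le r^{-m-o(1)}$, so $W\beta_Z(\tau)\to0$.

For the lower bound choose $\tau=O(\ln(1/r))$ with $\beta_X(\tau)\le r^{3m}$. We have $\rho_1\le r^{D_2/2+o(1)}$, so Theorem 3(a) with a large constant n places Q in the second class. Then (7) gives $W^*\ge c/\rho_{\tau S}$, with $S=\lceil r^{-\nu}\rceil$ and c > 0 depending only on m. By (4), the two bounds give (12).

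It remains to find the exponent of $\rho_S$. Put $\zeta(q)=(q-1)D_q$, and let $w_q$ be the fraction in (2). For q ≥ 2, Hölder's inequality gives

$$\rho_S\le S^{1-2/q}\Big(\sum_ip_i^q\Big)^{1/q}=r^{w_q+o(1)}.$$

Hence $\liminf\ln\rho_S/\ln r\ge w(\nu)$.

For the converse we use the standard multifractal quantities [15], $\alpha=\zeta'(q)$ and $F(q)=q\alpha-\zeta(q)$. As ζ is concave and differentiable, F is continuous and nonincreasing.

Fix η > 0. Cells with $p_i>r^{\alpha-\eta}$ contribute at most $r^{\zeta(q+s)-s(\alpha-\eta)+o(1)}$ to $\sum p_i^q$. For small s > 0 this is a vanishing fraction of the sum. Using q−s shows the same for cells with $p_i<r^{\alpha+\eta}$. The remaining cells therefore number at least $r^{-F(q)+q\eta+o(1)}$. Keeping up to S² of them and letting η → 0 gives

$$\limsup\frac{\ln\rho_S}{\ln r}\le\alpha-\min\big(\nu,F(q)/2\big).\tag{13}$$

Note that $\alpha-\nu=w_q+(F(q)-2\nu)/q$. There are three cases.

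- If F(2) ≤ 2ν, the right side of (13) at q = 2 equals $w_2$.
- If F(q) = 2ν for some q > 2, it equals $w_q$ there.
- Otherwise $2\nu<F(q)\le F(2)$ for all q ≥ 2. It is then at most $w(\nu)+F(2)/q$, and we let q → ∞.

In each case the upper limit is at most w(ν). ∎

## 5. Discussion and Conclusions

In the experiments of [6], performance improved with both reservoir size and window length. Theorem 4 gives the best possible exchange between these two resources. If all Rényi dimensions equal D, then $w(\nu)=\max(D-\nu,D/2)$. The window shrinks in inverse proportion to the reservoir size until both are about $r^{-D/2}$. By contrast, for a uniform drive on a box, fitting the maps $\varphi_f$ takes of order K samples, since most vertices must be visited. Detection can thus need only about the square root of the data needed to learn the map.

For multifractal drives the network also improves on ordinary neighbour searches by a power of 1/r. Suppose each decorrelated sample is compared with its $r^{-\nu}$ predecessors. By a union bound, about $r^{-(D_2-\nu)}$ samples are needed before any compared pair is likely to share a cell. The function in (2) is convex, with $w(0)=D_\infty$ and $w(D_2/2)=D_2/2$. Hence, for $0<\nu<D_2/2$,

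$$w(\nu)\le(D_2-\nu)-\Big(1-\frac{2\nu}{D_2}\Big)(D_2-D_\infty).$$

The gain is strict whenever $D_\infty<D_2$. It comes from spending the memory on the most probable cells.

As an example, take the doubling map with independent binary digits of probabilities 3/4 and 1/4, on dyadic grids. Here $\beta_X(\tau)=0$ for $\tau\ge\log_2(1/r)$ and $\zeta(q)=-\log_2((3/4)^q+(1/4)^q)$, so all hypotheses of Theorem 4 hold. As ν → 0, the optimal exponent tends to $\log_2(4/3)\approx0.42$, against $\log_2(8/5)\approx0.68$ for the neighbour search. The best exponent for unlimited memory, about 0.34, is already reached at $\nu=F(2)/2\approx0.23$.

The results have limits. The reservoir is designed, not drawn at random. Optimality holds for each drive, in the worst case over responses, at the given digitization. Only bounded measurement noise is covered. For the Rössler system, the bound on $x_3$ and the ergodic, unsynchronized character of the weakly coupled regime are hypotheses. We prove that the AUC tends to one there, but we give no numerical network size or window and report no simulations. Unbounded noise, as found in physiological recordings, is the natural next case.
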